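\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-1}
\usepackage{amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=magenta]{hyperref}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The Optimal Cost of Direct Fidelity Estimation with State-Preparation Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two parties who exchange only classical messages wish to estimate, to error $\eps$, the fidelity between their unknown $d$-dimensional states. Existing protocols cost at least order $\sqrt d$. We determine the optimal cost, up to constant factors, when the holder of the pure target state can run its preparation circuit and the inverse. If the other party has $N=\Omega(\eps^{-2})$ copies, then $\Theta(\eps^{-1}\sqrt{1+d/N})$ circuit calls are necessary and sufficient. The total cost therefore grows as the \emph{cube root} of the dimension. If both parties have circuits, the optimal number of calls is $\Theta((d/\eps^2)^{1/3}+\min\{\eps^{-2},d^{3/4}\eps^{-1/2}\}+\eps^{-1})$. It reaches the Heisenberg limit exactly when $\eps=\cO(d^{-3/2})$. The lower bounds allow adaptive calls, quantum memory and any number of rounds of communication.
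\end{abstract}

\maketitle

Comparing the outputs of two distant quantum devices is a basic certification task. Alice can prepare a pure state $|\psi\rangle$ of $n$ qubits, and Bob holds a possibly mixed state $\rho$. Neither has a classical description of either state. Using local operations and classical communication (LOCC), they want to estimate $F\equiv\langle\psi|\rho|\psi\rangle$ to additive error $\eps$. We write $d\equiv2^n$.

Direct fidelity estimation~\cite{FL,dS} and classical shadow tomography (CST)~\cite{HKP} address the case of a classically known target. When both parties have only copies, Anshu, Landau and Liu showed that $\Theta(\sqrt d/\eps+\eps^{-2})$ copies are necessary and sufficient~\cite{ALL}. Later work has treated restricted measurements~\cite{HWX,ADLY} and limited quantum communication~\cite{AS}. Vairogs and Yan observed that Alice can do more with her preparation circuit than with copies~\cite{VY}. Combining CST with quantum amplitude estimation (QAE)~\cite{BHMT}, they reach failure probability $\delta$ with $\cO(\eps^{-2}\ln(1/\delta))$ copies for Bob and
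\begin{equation}\label{eq:VY}
\cO\big(\sqrt d\,\eps^{-4}\ln(1/\eps)\ln(1/\delta)\big)
\end{equation}
circuit calls for Alice. They ask whether this is optimal. If both circuits are in the same laboratory, $\cO(1/\eps)$ calls suffice~\cite{FW}.

Less is known about lower bounds for LOCC with circuits. The bound of Ref.~\cite{ALL} concerns copies. Simulating calls by copies~\cite{GZ,WZ} loses a square, which turns the exponent $1/2$ of that bound into $1/4$. For Haar-random circuits, Ref.~\cite{AGL} treats forward calls, and treats inverse calls under restrictions on adaptivity or interaction.

Here we find the optimal dependence on both $d$ and $\eps$. Alice has a black-box unitary $\mathcal A$ with $\mathcal A|0\rangle=|\psi\rangle$. A \emph{query} is one use of $\mathcal A$ or $\mathcal A^\dagger$, possibly controlled, so one QAE iteration takes two queries. In the \emph{copy model}, which is the setting of Ref.~\cite{VY}, Bob has $N$ copies of $\rho$. In the \emph{two-circuit model}, he can query a unitary $\mathcal B$ that prepares a purification of $\rho$. A protocol must work for all states and all such unitaries, and the parties share no entanglement. We write $q$ for the worst-case total number of queries. Throughout, $n\ge2$ and $0<\eps\le1/40$. All proofs are in the Supplemental Material (SM).

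\vspace{8pt}
\emph{Classical Shadow Tomography.}---Bob applies a uniformly random Clifford unitary $C$ to a copy of $\rho$ and measures a bit string $b$. The resulting snapshot is
\begin{equation}
\hat\rho\equiv(d+1)C^\dagger|b\rangle\langle b|C-I .
\end{equation}
The average $\bar\rho$ of $N$ independent snapshots is an unbiased estimator of $\rho$, and $\langle\psi|\bar\rho|\psi\rangle$ has variance at most $3/N$~\cite{HKP}. We also use the bound
\begin{equation}\label{eq:second}
\E\,\|\bar\rho|\psi\rangle\|^2\le1+2d/N .
\end{equation}
Extra copies thus help in two ways. They make the shadow more accurate, and they make it less noisy when it is measured as an observable.

\vspace{8pt}
\emph{Quantum Mean Estimation.}---Kothari and O'Donnell extended QAE to arbitrary real random variables~\cite{KO}. Given a circuit that samples a variable of standard deviation $\sigma$, their algorithm finds the mean to within $\sigma/k$ with $\cO(k)$ calls. In particular, Alice can estimate $\langle\psi|H|\psi\rangle$ for any known observable $H$ to within $\|H|\psi\rangle\|/k$ with $\cO(k)$ queries.

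\vspace{8pt}
\emph{Fidelity Estimation Protocol.}---Let $L\equiv\lceil18\ln(1/\delta)\rceil$. In the copy model the parties proceed as follows.

\vspace{5pt}
\textbf{P1:} Bob takes one snapshot from each of his $N$ copies and sends the Clifford unitaries and outcomes to Alice.

\textbf{P2:} Alice splits the snapshots into $L$ batches of size $N_0\equiv\lfloor N/L\rfloor$. For each batch she treats the average $\bar\rho$ as a single observable and runs mean estimation on it, with $k=\lceil2\sqrt{10(1+2d/N_0)}/\eps\rceil$. She outputs the median of the $L$ results.

\vspace{5pt}
Bob's step is that of Ref.~\cite{VY}. The difference is that Alice processes a whole batch at once, instead of estimating one amplitude per snapshot. By Eq.~\eqref{eq:second}, a longer list then makes her task cheaper, as in the collision algorithm of Brassard, H{\o}yer and Tapp~\cite{BHT}. No protocol does better.

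\begin{theorem}\label{thm:one}
In the copy model the following hold.

(a) Let $\delta\le1/3$ and $N\ge L\lceil120/\eps^2\rceil$. Steps P1--P2 estimate $F$ to within $\eps$, except with probability $\delta$, using
\begin{equation}
q=\cO\Big(\frac L\eps\sqrt{1+\frac{dL}N}\Big).
\end{equation}

(b) Every LOCC protocol that estimates $F$ to within $\eps$ with probability $2/3$ has
\begin{equation}
N=\Omega\Big(\frac1{\eps^2}\Big),\qquad q=\Omega\Big(\frac1\eps\sqrt{1+\frac dN}\Big).
\end{equation}
\end{theorem}

With the number of copies used in Ref.~\cite{VY}, Alice needs only $\cO((\sqrt d+1/\eps)\ln(1/\delta))$ queries. For $\eps\ge d^{-1/2}$ this removes the entire factor $\eps^{-4}\ln(1/\eps)$ from Eq.~\eqref{eq:VY}. If Bob may use more copies, the optimal total cost at constant $\delta$ is
\begin{equation}\label{eq:total}
N+q=\Theta\big((d/\eps^2)^{1/3}+\eps^{-2}\big).
\end{equation}
The term $\sqrt d/\eps$ of Ref.~\cite{ALL} is replaced by its $2/3$ power.

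\vspace{8pt}
\emph{Two Circuits.}---The term $\eps^{-2}$ in Eq.~\eqref{eq:total} is the shot noise of Bob's copies. When Bob also has a circuit and $\eps<d^{-1/2}$, one extra message overcomes it. Let $\eta\equiv(\eps\sqrt d/8)^{1/2}$.

\vspace{5pt}
\textbf{Q1:} Alice learns a unit vector $|u\rangle$ such that $\|P|\psi\rangle\|\le\eta$, where $P\equiv I-|u\rangle\langle u|$. She sends it to Bob.

\textbf{Q2:} Bob estimates $f\equiv\langle u|\rho|u\rangle$ by a number $\tilde f$ with error $\eps/8$. He estimates $|w\rangle\equiv\rho|u\rangle$ by a vector $|\tilde w\rangle$ whose error along any fixed direction is at most $\eta/\sqrt d$ with high probability. He also forms a shadow $\bar\rho$ from $300d$ copies. He sends Alice the observable
\begin{equation}\label{eq:H}
H\equiv P\bar\rho P+P|\tilde w\rangle\langle u|+|u\rangle\langle\tilde w|P+\tilde f|u\rangle\langle u| .
\end{equation}

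\textbf{Q3:} Alice estimates $\langle\psi|H|\psi\rangle$ to within $\eps/2$.

\vspace{5pt}
With exact estimates, $H$ would equal $\rho$. The crude shadow enters $\langle\psi|H|\psi\rangle$ with weight at most $\eta^2$, and $|\tilde w\rangle$ enters with weight of order $\eta$. Both cause errors of order $\eta^2/\sqrt d$, which is of order $\eps$. The cost is $\cO(d/\eta+1/\eps)$ queries. One of our two protocols is optimal at every precision.

\begin{theorem}\label{thm:two}
In the two-circuit model, the number of queries necessary and sufficient to estimate $F$ to within $\eps$ with probability $2/3$ is, up to constant factors,
\begin{equation}\label{eq:four}
\begin{cases}
d^{1/3}\eps^{-2/3}, & d^{-1/4}\le\eps,\\
\eps^{-2}, & d^{-1/2}\le\eps\le d^{-1/4},\\
d^{3/4}\eps^{-1/2}, & d^{-3/2}\le\eps\le d^{-1/2},\\
\eps^{-1}, & \eps\le d^{-3/2}.
\end{cases}
\end{equation}
\end{theorem}

\emph{Optimality.}---The lower bounds hold even when $\rho$ is pure. They rest on two arguments.

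In the first, the parties receive random real unit vectors with inner product $c$. The derivative of their acceptance probability with respect to $c$ is an average of a \emph{mixed} second derivative, taken once in each party's input. Local measurements and classical messages preserve the norm of the corresponding derivative of the protocol's state. A query by Alice can increase it only in proportion to the first derivative in Bob's input, because every branch of an LOCC protocol is a product vector. This second-order version of the hybrid argument~\cite{BBBV} gives $Nq^2=\Omega(d/\eps^2)$ and the first line of Eq.~\eqref{eq:four}.

In the second, the states have small sign-vector components on top of a common reference state, in the spirit of the hard instances of Ref.~\cite{ALL}. We show that a query that rotates by an angle $\gamma$ reveals at most $6\gamma$ nats about the inputs. An information inequality for correlation testing~\cite{HLPS,LCV} then gives the second and third lines.

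\vspace{8pt}
\emph{Discussion.}---Theorem~\ref{thm:one} answers the optimality question of Ref.~\cite{VY}. Order $\sqrt d$ queries are necessary if Bob's number of copies is bounded, while the optimal total cost scales as $d^{1/3}$. Theorem~\ref{thm:two} shows that giving Bob a circuit saves at most a constant factor until $\eps$ falls below $d^{-1/2}$. Below $d^{-3/2}$, classical messages achieve the same query complexity as a quantum channel.

Our optimality claims concern queries and copies at constant failure probability. We have not optimized the dependence on $\delta$ or the number of other gates, and measuring a general $\bar\rho$ can be expensive. The SM gives a variant that keeps the $d^{1/3}$ scaling and in which each sampling call consists of one query, a Clifford circuit and a coherent table look-up. The optimal gate count without such look-ups remains open.

\clearpage
\appendix
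\onecolumngrid
\begin{center}
\large Supplemental Material for\\ ``The Optimal Cost of Direct Fidelity Estimation with State-Preparation Circuits''
\end{center}

Logarithms are natural unless a base is shown, and all implicit constants are absolute. Protocols have finitely many rounds and measurement outcomes, with no bound on their number. We often omit kets from vectors.

\section{Review of Classical Shadow Tomography}

\begin{proposition}[Ref.~\cite{HKP}]\label{prop:cst}
A Clifford snapshot $\hat\rho$ of any multi-qubit state $\rho$ satisfies $\E\hat\rho=\rho$ and $\var\Tr[O\hat\rho]\le3\Tr[O^2]$ for every Hermitian $O$.
\end{proposition}

\begin{lemma}\label{lem:shadow}
Let $\bar\rho$ be the average of $N$ independent snapshots of $\rho$. For every fixed $\xi\in\mathbb C^d$,
\begin{equation}
\E\,\langle\xi|\bar\rho-\rho|\xi\rangle^2\le3\|\xi\|^4/N,\qquad
\E\,\|\bar\rho\,\xi\|^2\le(1+2d/N)\|\xi\|^2 .
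\end{equation}
\end{lemma}
\begin{proof}
The first bound is Proposition~\ref{prop:cst} with $O=|\xi\rangle\langle\xi|$. The eigenvalues of $\hat\rho$ are $d$ and $-1$, so $\hat\rho^2=(d-1)\hat\rho+dI$. By independence,
\begin{equation}
\E\bar\rho^2=\frac{(d-1)\rho+dI}N+\Big(1-\frac1N\Big)\rho^2\preceq\Big(1+\frac{2d}N\Big)I .\qedhere
\end{equation}
\end{proof}

\section{Some Analytic Inequalities}

We use two classical facts. First, let $\Phi$ be a vector-valued polynomial of degree at most $k$ on the unit sphere of $\mathbb R^p$, with $p\ge2$. Spherical harmonics of degree $l$ have Laplace eigenvalue $l(l+p-2)$, so under the uniform measure the spherical gradient satisfies
\begin{equation}\label{eq:sphere}
\E\|\nabla\Phi\|^2\le k(k+p-2)\,\E\|\Phi\|^2 .
\end{equation}
Second, Bernstein's inequality states that a complex trigonometric polynomial $K$ of degree at most $k$ satisfies $\sup|K'|\le k\sup|K|$.

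Write $\Ent(g)\equiv\E[g\ln g]-\E g\,\ln\E g$ for $g\ge0$.

\begin{proposition}[Logarithmic Sobolev inequality]\label{prop:lsi}
Consider a product of finite probability spaces, in each of which every atom has probability at least $1/8$. Let $\var_i$ be the variance over the $i$-th factor. Then every real function $g$ satisfies $\Ent(g^2)\le3\sum_i\E\var_i(g)$.
\end{proposition}
For a single factor with smallest atom $\pi_*$, the optimal constant is $\ln(1/\pi_*-1)/(1-2\pi_*)$~\cite[Theorem~A.1]{DSC}. This is below $3$ for $\pi_*\ge1/8$. The product case follows by the standard tensorization of entropy.

\begin{proposition}[Ref.~\cite{HLPS}, building on Ref.~\cite{LCV}]\label{prop:hlps}
Let $X,Y\in\{\pm1\}^m$ consist of independent pairs $(X_i,Y_i)$ with uniform marginals and $\E X_iY_i=r$. Let $T$ be the transcript of a classical randomized interactive protocol in which Alice holds $X$ and Bob holds $Y$, and let $\mathsf P_r$ be the law of $T$. Then
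\begin{equation}
D(\mathsf P_r\|\mathsf P_0)\le r^2\,I(T;X,Y),
\end{equation}
where the mutual information is evaluated at correlation $r$.
\end{proposition}
This is the main inequality of Ref.~\cite{HLPS}, displayed in its remark on the Gap-Hamming problem. There it is stated in a stronger form, with the joint laws of $(X,T)$ on the left.

\section{Review of Quantum Mean Estimation}

\begin{proposition}[Ref.~\cite{KO}, Theorem 1.1]\label{prop:ko}
Suppose that measuring part of the output of a unitary circuit samples a real random variable with mean $\mu$ and standard deviation $\sigma$. Fix any constant failure probability. For every integer $k\ge1$, there is an algorithm that makes $\cO(k)$ controlled calls to the circuit and its inverse and returns $\tilde\mu$ with $|\tilde\mu-\mu|\le\sigma/k$. It needs no prior bound on $\sigma$.
\end{proposition}

Suppose a circuit prepares $\varphi$ and $H$ is a known Hermitian operator. Measuring $\varphi$ in the eigenbasis of $H$ samples a variable with mean $\langle\varphi|H|\varphi\rangle$ and second moment $\|H\varphi\|^2$. Hence $\cO(k)$ calls estimate $\langle\varphi|H|\varphi\rangle$ to within $\|H\varphi\|/k$.

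\section{Fidelity Estimation Protocols}

\subsection{The copy model}

\begin{proof}[Proof of Theorem~\ref{thm:one}(a)]
Consider one batch, of size $N_0\ge120/\eps^2$. Lemma~\ref{lem:shadow} and the inequalities of Chebyshev and Markov give
\begin{equation}
\Pr\big(|\langle\psi|\bar\rho|\psi\rangle-F|>\eps/2\big)\le\frac{12}{N_0\eps^2}\le\frac1{10},\qquad
\Pr\big(\|\bar\rho\psi\|^2>10(1+2d/N_0)\big)\le\frac1{10}.
\end{equation}
Outside the second event, $\|\bar\rho\psi\|/k\le\eps/2$. Run Proposition~\ref{prop:ko} with failure probability $1/10$. The batch then gives an $\eps$-accurate estimate except with probability $3/10<1/3$. The batches are independent, so by Hoeffding's inequality their median fails with probability at most $e^{-L/18}\le\delta$. The number of queries is $\cO(Lk)$, and $N_0\ge N/(2L)$.
\end{proof}

At constant $\delta$, taking $N$ of order $(d/\eps^2)^{1/3}+\eps^{-2}$ gives the upper bound in Eq.~\eqref{eq:total}. The lower bound follows from Theorem~\ref{thm:one}(b), since $(N+q)^3\ge Nq^2$.

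The next variant avoids diagonalizing $\bar\rho$, at the price of a worse dependence on $\eps$. Bob draws $B\equiv\lceil120/\eps^2\rceil$ random Clifford unitaries $C_j$ and measures $R$ copies with each. He sends the $C_j$ and the table of nonzero counts $n_{j,b}$ of the outcomes $b$. Alice runs mean estimation on the following variable $Z$: choose $j$ uniformly, measure $C_j\psi$ to get $b$, and output $(d+1)n_{j,b}/R-1$.

\begin{proposition}
This variant estimates $F$ to within $\eps$ with probability $2/3$ using $\cO(\eps^{-1}\sqrt{1+d/R})$ queries. In particular, $R=\lceil d^{1/3}\rceil$ gives $N=\cO(d^{1/3}/\eps^2)$ and $q=\cO(d^{1/3}/\eps)$.
\end{proposition}
\begin{proof}
Given Bob's data, the mean of $Z$ is the average of $\langle\psi|\hat\rho|\psi\rangle$ over all $BR$ snapshots. The average over one group has mean $F$. By convexity its variance is at most that of a single snapshot, which is at most $3$. The groups are independent, so the mean of $Z$ is within $\eps/2$ of $F$ except with probability $1/10$.

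Put $p_b=|\langle b|C|\psi\rangle|^2$ and $p'_b=\langle b|C\rho C^\dagger|b\rangle$. Given $C$, the count $n_b$ is binomial, so $\E n_b^2\le Rp_b'+R^2p_b'^2$. The Clifford group is a 3-design~\cite{Webb}, which gives $\E\sum_bp_bp_b'\le2/(d+1)$ and $\E\sum_bp_bp_b'^2\le6/[(d+1)(d+2)]$. Averaging over Bob's data as well, we get
\begin{equation}
\E(Z+1)^2\le2(d+1)/R+6 .
\end{equation}
Markov's inequality and Proposition~\ref{prop:ko} now finish the argument as above.
\end{proof}

\subsection{The two-circuit model}

A unitary $E$ on an ancilla and $\mathbb C^d$ \emph{encodes} $v\in\mathbb C^d$ if $(\langle0|\otimes I)E|0\rangle|0\rangle=v$. We need a tomography routine that also controls the error along one unknown direction. Guarantees of this type are known up to logarithmic factors~\cite{ACGN}. We remove the logarithms by bootstrapping, an idea used for unitary estimation in Ref.~\cite{HKOT}.

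\begin{lemma}\label{lem:tomo}
Let $E$ encode $v$ and let $0<\eta<1$. An algorithm making $\cO(d/\eta)$ controlled calls to $E$ and $E^\dagger$ outputs a vector $\tilde v$ with the following property. For each fixed unit vector $g$, with probability at least $0.99$,
\begin{equation}
\|\tilde v-v\|\le\eta\qquad\text{and}\qquad|\langle g|\tilde v-v\rangle|\le\eta/\sqrt d .
\end{equation}
\end{lemma}
\begin{proof}
\emph{Sampling.} Let $E'$ encode a vector $z$. Apply $E'$ to $|0\rangle|0\rangle$, controlled on a qubit in the state $|+\rangle$, and discard the ancilla. The remaining $(n+1)$-qubit state $\sigma$ satisfies $2\langle1,g|\sigma|0,0\rangle=\langle g|z\rangle$ for every $g$. Form a shadow $\bar\sigma$ from $M$ copies, and define $\tilde z$ by $\langle g|\tilde z\rangle=2\langle1,g|\bar\sigma|0,0\rangle$. For unit $g$, the real and imaginary parts of this quantity are shadow estimates of observables with $\Tr[O^2]=2$. Proposition~\ref{prop:cst} gives
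\begin{equation}\label{eq:sample}
\E|\langle g|\tilde z-z\rangle|^2\le12/M,\qquad\E\|\tilde z-z\|^2\le12d/M .
\end{equation}

\emph{Amplification.} Suppose we know $v_j$ with $\|v_j\|\le1$ and $\|v-v_j\|\le2^{-j}$. Some known unitary encodes $-v_j$. Selecting between it and $E$ with an extra ancilla qubit, between two Hadamard gates, encodes $(v-v_j)/2$. Let $\sin\theta=\|v-v_j\|/2$ and $k=\max\{1,2^j-1\}$. Then $k$ is odd, $2^{j-1}\le k\le2^j$, and $0\le\theta\le\pi/(6k)$. Amplitude amplification~\cite{BHMT} with $k$ calls encodes
\begin{equation}
z=\lambda(\theta)(v-v_j),\qquad\lambda(\theta)\equiv\frac{\sin k\theta}{2\sin\theta}=\frac12\sum_{l=0}^{k-1}\cos\big((k-1-2l)\theta\big).
\end{equation}
On $[0,\pi/(6k)]$ we have $\sqrt3k/4\le\lambda\le k/2$ and $|\lambda'|\le k^2/2$.

\emph{Bootstrapping.} Let $J=\lceil\log_2(1/\eta)\rceil$ and $v_0=0$. For $j=0,\dots,J-1$, estimate $z$ from $M_j=c_0d(J-j)^2$ samples, where $c_0$ is a large constant. Let $v_{j+1}$ be the projection of $v_j+2\tilde z/k$ onto the unit ball. Projection cannot increase the distance to $v$. If $\|\tilde z-z\|\le1/12$, then
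\begin{equation}
\|v_{j+1}-v\|\le\Big|\frac{2\lambda}k-1\Big|2^{-j}+\frac2k\|\tilde z-z\|\le\Big(\frac17+\frac13\Big)2^{-j}\le2^{-j-1}.
\end{equation}
By Eq.~\eqref{eq:sample}, the probability that some stage fails is at most $(1728/c_0)\sum_{i\ge1}i^{-2}$. The number of calls is at most $c_0d\sum_{j<J}2^j(J-j)^2=\cO(d/\eta)$.

\emph{Last stage.} Take $j=J$, so that $\|v-v_J\|\le\eta$. Apply Proposition~\ref{prop:ko} to the event that the ancilla is zero in the encoding of $(v-v_J)/2$. With $\cO(k')$ calls it gives $\sin^2\theta$ to within $(\sin\theta)/k'$. Clip the estimate to $[0,\sin^2(\pi/6k)]$. Its square root is then within $1/k'$ of $\sin\theta$. With $k'=\lceil6k\sqrt d\rceil$ we obtain $\tilde\theta\in[0,\pi/(6k)]$ with $|\tilde\theta-\theta|\le1/(3k\sqrt d)$. Thus $\tilde\lambda\equiv\lambda(\tilde\theta)$ satisfies
\begin{equation}
|\lambda/\tilde\lambda-1|\le1/(2\sqrt d),\qquad1/\tilde\lambda\le5\eta .
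\end{equation}
Estimate $z$ from $c_0d$ fresh samples and output $\tilde v\equiv v_J+\tilde z/\tilde\lambda$. Then
\begin{equation}
\tilde v-v=(\tilde z-z)/\tilde\lambda+(\lambda/\tilde\lambda-1)(v-v_J).
\end{equation}
Except with probability $2400/c_0$, we have both $\|\tilde z-z\|\le1/10$ and $|\langle g|\tilde z-z\rangle|\le1/(10\sqrt d)$. These give the two claimed bounds. This stage costs $\cO(kd)=\cO(d/\eta)$ calls. A suitable choice of constants makes the total failure probability at most $0.01$.
\end{proof}

\begin{proposition}\label{prop:two}
For $\eps\le d^{-1/2}$, steps Q1--Q3 estimate $F$ to within $\eps$ with probability at least $0.9$, using $\cO(d^{3/4}\eps^{-1/2}+\eps^{-1})$ queries.
\end{proposition}
\begin{proof}
Here $\eta=(\eps\sqrt d/8)^{1/2}<1$. Alice applies Lemma~\ref{lem:tomo} to $\mathcal A$, obtains $\tilde\psi$, and normalizes it to get $u$. With probability $0.99$, the vector $\xi\equiv P\psi=P(\psi-\tilde\psi)$ has norm at most $\eta$. Condition on such a $u$. Then $\xi$ is fixed and independent of Bob's measurements.

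Bob encodes $w=\rho u$ with two queries, using the standard block encoding of $\rho$~\cite{LC}. He prepares $u$ in a new register, applies $\mathcal B$, swaps the register holding $\rho$ with the new one, and applies $\mathcal B^\dagger$. He gets $\tilde w$ from Lemma~\ref{lem:tomo}. He gets $\tilde f$ from Proposition~\ref{prop:ko} with $\cO(1/\eps)$ queries, and $\bar\rho$ with $300d$ queries. By these results and Lemma~\ref{lem:shadow}, each of the following four statements fails with probability at most $0.01$:
\begin{enumerate}
\item $\|\tilde w\|\le2$ and $|\langle\xi|\tilde w-w\rangle|\le\eta^2/\sqrt d=\eps/8$;
\item $|\tilde f-f|\le\eps/8$;
\item $|\langle\xi|\bar\rho-\rho|\xi\rangle|\le\eta^2/\sqrt d=\eps/8$;
\item $\|\bar\rho\xi\|\le11$.
\end{enumerate}
Since $\rho=P\rho P+P|w\rangle\langle u|+|u\rangle\langle w|P+f|u\rangle\langle u|$, Eq.~\eqref{eq:H} gives
\begin{equation}
\langle\psi|H|\psi\rangle-F=\langle\xi|\bar\rho-\rho|\xi\rangle+2\,\mathrm{Re}\big[\langle\xi|\tilde w-w\rangle\langle u|\psi\rangle\big]+(\tilde f-f)|\langle u|\psi\rangle|^2 .
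\end{equation}
The right side has magnitude at most $\eps/2$. Also $\|H\psi\|\le\|\bar\rho\xi\|+2\|\tilde w\|+|\tilde f|\le17$. Hence Q3 needs $\cO(1/\eps)$ queries to succeed with probability $0.99$. The total failure probability is at most $0.06$, and the total cost is $\cO(d/\eta+1/\eps)$. Both messages are finite, because each is determined by finitely many finite-valued outcomes.
\end{proof}

\section{Lower Bounds}

\subsection{Hard inputs and a normal form}

Let $m\equiv d-1\ge3$ and write $\mathbb C^d=\mathbb C|0\rangle\oplus\mathbb C^m$. For a unit vector $x\in\mathbb R^m$ and an angle $\gamma\in(0,\pi/2]$, define the rotation
\begin{equation}\label{eq:oracle}
U_x\equiv I+(\cos\gamma-1)\big(|0\rangle\langle0|+|x\rangle\langle x|\big)+\sin\gamma\big(|x\rangle\langle0|-|0\rangle\langle x|\big).
\end{equation}
It prepares $\cos\gamma|0\rangle+\sin\gamma|x\rangle$. It is a polynomial of degree two in $x$, its inverse is its transpose, and $\|U_x-I\|\le\gamma$. Alice receives $\mathcal A=U_x$. Bob receives either $\mathcal B=U_y$ or $N$ copies of $U_y|0\rangle$.

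Fix a protocol. We may refine every local operation so that each outcome has one Kraus operator, and we may have all outcomes and the final estimate announced. This does not affect correctness, since the parties can ignore the extra messages. We may also add trivial queries so that every branch contains exactly $q$ queries. In the copy model all of them are Alice's.

Each branch $\tau$ now carries an unnormalized product vector $\alpha_\tau(x)\otimes\beta_\tau(y)$ and has probability $\|\alpha_\tau(x)\|^2\|\beta_\tau(y)\|^2$. We regard each party's Hilbert space as a real inner product space of twice the dimension, and take tensor products over $\mathbb R$. This preserves all probabilities. The unit vector
\begin{equation}
\Psi(x,y)\equiv\bigoplus_\tau\alpha_\tau(x)\otimes\beta_\tau(y)
\end{equation}
evolves by two kinds of steps. An \emph{LOCC step} is an isometry independent of $(x,y)$. A \emph{query step} is a block-diagonal orthogonal map $O=\bigoplus_\tau O_\tau$. Each $O_\tau$ is trivial or is one party's rotation or its inverse, possibly controlled. There are $q$ query steps.

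\subsection{A hybrid argument for the mixed derivative}

In this subsection $\gamma=\pi/2$, so $F=(x\cdot y)^2$. For $v\perp x$, the derivative of Eq.~\eqref{eq:oracle} along $v$ is
\begin{equation}\label{eq:lip}
\partial_vU_x=|v\rangle(\langle0|-\langle x|)-(|0\rangle+|x\rangle)\langle v|,\qquad\|\partial_vU_x\|=\sqrt2\|v\| .
\end{equation}
The inverse and the controlled versions obey the same norm bound.

Let the protocol accept when its estimate exceeds $1/4+\eps$. Let $\mu_c$ be the rotation-invariant law on pairs of unit vectors with $x\cdot y=c$, and let $h(c)$ be the acceptance probability under $\mu_c$. The acceptance probability on a given input is a polynomial in $(x,y)$, so $h$ is smooth on $(-1,1)$. Since $(1/2+3\eps)^2>1/4+2\eps$, a correct protocol has $h(1/2)\le1/3$ and $h(1/2+3\eps)\ge2/3$. Therefore
\begin{equation}\label{eq:slope}
\max_{1/2\le c\le3/4}|h'(c)|\ge\frac1{9\eps}.
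\end{equation}

Below, $\sum_e$ runs over an orthonormal basis of the $(m-2)$-dimensional space $\{x,y\}^\perp\subset\mathbb R^m$. The symbols $\partial^x_e$ and $\partial^y_e$ denote derivatives along $e$ in $x$ and in $y$. At any time in the protocol, define
\begin{equation}
W\equiv\sum_e\partial_e^x\partial_e^y\Psi=\bigoplus_\tau\sum_e\partial_e\alpha_\tau\otimes\partial_e\beta_\tau,\qquad
G_x\equiv\sum_e\|\partial^x_e\Psi\|^2,\qquad G_y\equiv\sum_e\|\partial^y_e\Psi\|^2 .
\end{equation}
These do not depend on the choice of basis. The first lemma uses a spherical analogue of Gaussian interpolation.

\begin{lemma}\label{lem:interp}
At the end of the protocol, $|h'(c)|\le\frac4{m-2}\,\E_{\mu_c}\|W\|$.
\end{lemma}
\begin{proof}
Let $a(x,y)\equiv\sum_{\tau\text{ accepting}}\|\alpha_\tau(x)\|^2\|\beta_\tau(y)\|^2$. Draw $(x,y)$ from $\mu_c$ and a uniform unit vector $e\perp x,y$. For fixed $s$ and $t$, the pair $(x\cos s+e\sin s,\;y\cos t+e\sin t)$ has a rotation-invariant law and a deterministic inner product. Hence
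\begin{equation}
\E\,a(x\cos s+e\sin s,\;y\cos t+e\sin t)=h(c\cos s\cos t+\sin s\sin t).
\end{equation}
Apply $\partial_s\partial_t$ at $s=t=0$ and average over $e$. This gives
\begin{equation}
h'(c)=\frac1{m-2}\E_{\mu_c}\sum_e\partial^x_e\partial^y_ea
=\frac4{m-2}\E_{\mu_c}\sum_{\tau\text{ accepting}}\sum_e\langle\alpha_\tau,\partial_e\alpha_\tau\rangle\langle\beta_\tau,\partial_e\beta_\tau\rangle .
\end{equation}
The double sum is the inner product of $W$ with the accepting part of $\Psi$. That part has norm at most one.
\end{proof}

\begin{lemma}\label{lem:hybrid}
Initially $W=0$, and an LOCC step preserves $\|W\|$. A query step increases $\|W\|$ by at most $\sqrt{2(G_x+G_y)}$, evaluated before the step. In the copy model the increase is at most $\sqrt{2G_y}$.
\end{lemma}
\begin{proof}
The initial vector does not depend on $x$. An LOCC step is an isometry that commutes with the derivatives. A query step maps $W$ to $OW+\Delta$. On a branch where Alice queries,
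\begin{equation}
\Delta_\tau=\sum_e(\partial_eO_\tau)\alpha_\tau\otimes\partial_e\beta_\tau=(S_\tau\otimes I)\sum_ee\otimes\partial_e\beta_\tau ,
\end{equation}
where $S_\tau$ is the linear map $v\mapsto(\partial_vO_\tau)\alpha_\tau$ on $\{x,y\}^\perp$. By Eq.~\eqref{eq:lip}, $\|S_\tau\|\le\sqrt2\|\alpha_\tau\|$. The vectors $e$ are orthonormal, so
\begin{equation}
\|\Delta_\tau\|^2\le2\|\alpha_\tau\|^2\sum_e\|\partial_e\beta_\tau\|^2 .
\end{equation}
Summed over Alice's branches, this is at most $2G_y$. By symmetry, Bob's branches contribute at most $2G_x$.
\end{proof}

\begin{lemma}\label{lem:gradient}
In the copy model, $G_y=N(m-2)$ at all times. In the two-circuit model, $\E_{\mu_c}G_x$ and $\E_{\mu_c}G_y$ are at most $2q(2q+m-3)/(1-c^2)$ at all times.
\end{lemma}
\begin{proof}
In the copy model, $\Psi$ is the image of $y^{\otimes N}$ under an isometry that depends only on $x$. Also $\|\partial_e\,y^{\otimes N}\|^2=N$ for each unit $e\perp y$.

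In the two-circuit model, condition on $x$ and write $y=cx+\sqrt{1-c^2}\,\omega$. Here $\omega$ is uniform on the unit sphere of $x^\perp\cong\mathbb R^{m-1}$. The vector $\Psi$ has norm one and is a polynomial of degree at most $2q$ in $\omega$. The tangent space at $\omega$ is $\{x,y\}^\perp$, so $\|\nabla_\omega\Psi\|^2=(1-c^2)G_y$. Now apply Eq.~\eqref{eq:sphere} with $p=m-1$. The bound for $G_x$ is symmetric.
\end{proof}

\begin{proposition}\label{prop:lower1}
Every correct protocol in the copy model satisfies $Nq^2=\Omega(d/\eps^2)$, $N=\Omega(\eps^{-2})$ and $q=\Omega(\eps^{-1})$. Every correct protocol in the two-circuit model satisfies $q^3(q+d)=\Omega(d^2/\eps^2)$ and $q=\Omega(\eps^{-1})$.
\end{proposition}
\begin{proof}
Sum Lemma~\ref{lem:hybrid} over the $q$ query steps. Then use Jensen's inequality and Lemmas~\ref{lem:interp} and~\ref{lem:gradient}. For $1/2\le c\le3/4$ this gives
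\begin{equation}
|h'(c)|\le4\sqrt2\,q\sqrt{\frac N{d-3}}\quad\text{(copy model)},\qquad
|h'(c)|\le\frac{28\,q\sqrt{q(q+d)}}{d-3}\quad\text{(two-circuit model)}.
\end{equation}
Comparison with Eq.~\eqref{eq:slope} proves the two bounds that involve $d$.

The other bounds follow from the usual hybrid argument. We can change $x\cdot y$ from $1/2$ to $1/2+3\eps$ by moving either vector along a great circle through an angle of at most $5\eps$. This changes the acceptance probability by at least $1/3$, so it moves the final $\Psi$ by at least $1/6$. Moving $x$ changes $\Psi$ by at most $5\sqrt2\,\eps q$, by Eq.~\eqref{eq:lip}. In the copy model, moving $y$ changes $\Psi$ by at most $5\eps\sqrt N$.
\end{proof}

The three bounds for the copy model prove Theorem~\ref{thm:one}(b).

\subsection{The information revealed by a query}

Now take $x=X/\sqrt m$ and $y=Y/\sqrt m$, with $(X,Y)$ as in Proposition~\ref{prop:hlps} and $0\le r\le1/2$. The angle $\gamma$ is arbitrary. Let $T$ be the final transcript. The operator $\cN$ below plays the role of the database size in Zhandry's compressed-oracle method~\cite{Zh}.

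\begin{lemma}\label{lem:info}
In the two-circuit model, $I(T;X,Y)\le6\gamma q$.
\end{lemma}
\begin{proof}
View $\Psi$ as a unit vector in the complexified $L^2$ space of vector-valued functions of $(X,Y)$. Let $\E_i$ average over the pair $(X_i,Y_i)$, and set $\cN\equiv\sum_i(I-\E_i)$. The $\E_i$ are commuting orthogonal projections, so $\cN$ has integer eigenvalues.

The probability of the transcript $\tau$ is $\|\Psi_\tau\|^2$, so $I(T;X,Y)=\sum_\tau\Ent(\|\Psi_\tau\|^2)$. Each value of a pair has probability $(1\pm r)/4\ge1/8$. Writing a variance in terms of two independent draws and using the reverse triangle inequality, we have $\var_i\|\Psi_\tau\|\le\E_i\|\Psi_\tau-\E_i\Psi_\tau\|^2$. Proposition~\ref{prop:lsi} therefore gives
\begin{equation}
I(T;X,Y)\le3\langle\Psi,\cN\Psi\rangle .
\end{equation}

Initially $\langle\Psi,\cN\Psi\rangle=0$, and LOCC steps commute with $\cN$. A query step is multiplication by a unitary $O(X,Y)$ with $\|O-I\|\le\gamma$. By Eq.~\eqref{eq:oracle}, $O$ is a sum of terms that each depend on at most two pairs. Such a term commutes with all but at most two of the $\E_i$, so it changes the eigenvalue of $\cN$ by at most two. Hence
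\begin{equation}
K(t)\equiv e^{it\cN}(O-I)e^{-it\cN}
\end{equation}
is a trigonometric polynomial of degree at most two, with $\|K(t)\|\le\gamma$ for all $t$. Bernstein's inequality, applied to its matrix elements between unit vectors, gives $\|[\cN,O]\|=\|K'(0)\|\le2\gamma$. Consequently
\begin{equation}
\langle O\Psi,\cN O\Psi\rangle-\langle\Psi,\cN\Psi\rangle=\langle O\Psi,[\cN,O]\Psi\rangle\le2\gamma .
\end{equation}
After $q$ queries, $\langle\Psi,\cN\Psi\rangle\le2\gamma q$.
\end{proof}

\begin{proposition}\label{prop:lower2}
Every correct protocol in the two-circuit model satisfies $q=\Omega(\min\{\eps^{-2},d^{3/4}\eps^{-1/2}\})$.
\end{proposition}
\begin{proof}
For $m<1600$ this follows from $q=\Omega(1/\eps)$. Otherwise set
\begin{equation}
r\equiv20\max\{\eps,m^{-1/2}\}\le\tfrac12,\qquad s\equiv\sin^2\gamma\equiv5\eps/r\le\tfrac14 .
\end{equation}
The fidelity is $F=(1-s+s\,x\cdot y)^2$. As a function of $x\cdot y\in[-1,1]$, it increases with slope at least $2s(1-2s)\ge s$. The variance of $x\cdot y$ is at most $1/m$. By Chebyshev's inequality, $x\cdot y\le r/4$ at correlation zero and $x\cdot y\ge3r/4$ at correlation $r$, each with probability at least $0.96$. On these two events the fidelities differ by at least $sr/2>2\eps$. The estimate is part of $T$, so $\mathsf P_r$ and $\mathsf P_0$ have total variation distance at least $1/3-0.08>1/4$. Pinsker's inequality gives $D(\mathsf P_r\|\mathsf P_0)\ge1/8$.

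Given the past transcript $\tau$, Alice announces the outcome with Kraus operator $A$ with probability $\|A\alpha_\tau(x)\|^2/\|\alpha_\tau(x)\|^2$. This depends only on $X$ and $\tau$, and the same holds for Bob with $Y$. So $T$ is also the transcript of a classical randomized protocol, in which empty messages make the parties alternate. Proposition~\ref{prop:hlps} and Lemma~\ref{lem:info} yield
\begin{equation}
1/8\le6r^2\gamma q .
\end{equation}
If $\eps\ge m^{-1/2}$, then $r=20\eps$ and $\gamma=\pi/6$, so $q=\Omega(\eps^{-2})$. Otherwise $r^2=400/m$ and $\gamma\le2\sqrt s=(\eps\sqrt m)^{1/2}$, so $q=\Omega(m^{3/4}\eps^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
One query gives Bob one copy of $\rho$. The upper bounds in the first two lines of Eq.~\eqref{eq:four} therefore follow from Eq.~\eqref{eq:total}. Those in the last two lines follow from Proposition~\ref{prop:two}.

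For the first lower bound, let $\eps\ge d^{-1/4}$, so that $(d/\eps^2)^{1/3}\le\sqrt d$. If $q>d$ there is nothing to prove. If $q\le d$, Proposition~\ref{prop:lower1} gives $q^3=\Omega(d/\eps^2)$. The lower bounds in the second and third lines are Proposition~\ref{prop:lower2}. The last is the bound $q=\Omega(1/\eps)$ of Proposition~\ref{prop:lower1}.
\end{proof}

\end{document}
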